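# A short proof that the operad of operads is curved Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehling and Vallette proved that the coloured operad of non-unital operads, with the permutations among its generators, is curved Koszul over any commutative ring. They also proved that the resulting higher bar–cobar construction is a cofibrant replacement. We give one short, direct proof of both theorems. The operad axioms, read from left to right, form a terminating rewriting system. It follows that the Koszul dual is a deformation retract of the bar construction, for which both resolutions are obtained by a single cancellation. The Koszul dual is never computed. The proof also covers unital operads, a case that Dehling and Vallette left open.

## 1. The theorems

Let $\mathbb K$ be any commutative ring. The colours are $0,1,2,\dots$. A *collection* is a family of graded modules $M(n;n_1,\dots,n_r)$, with $\Sigma_r$ acting by permuting the inputs. We write $I$ for the collection of identities, $s$ for suspension, $T$ for the free operad and $T^c$ for the cooperad of trees. An *$\mathbb N$-module* $V$ is a family of graded modules $V(n)$. We put $M(V)=\bigoplus_r M(r)\otimes_{\Sigma_r}V^{\otimes r}$, with colours matched.

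A *monomial* of arity $r$ is an expression in coloured variables $x_1,\dots,x_r$, each occurring once and in any order. It is built from two kinds of operations:

- $x^\sigma$, of colour $n$, where $x$ has colour $n$ and $\sigma\in\Sigma_n\setminus\{\mathrm{id}\}$;
- $x\circ_i y$, of colour $n+k-1$, where $x,y$ have colours $n,k$ and $1\le i\le n$.

Monomials form a basis of the free operad $T(E)$ on these operations, and $\Sigma_r$ permutes them freely. We view a monomial as a tree whose vertices are its operations. Its *weight* is its number of vertices. An *edge* always joins two vertices.

The axioms of a non-unital operad are the following.

$$
\begin{aligned}
(1)&& (x^\sigma)^\tau&\to x^{\sigma\tau}\\
(2)&& x\circ_i y^\sigma&\to (x\circ_i y)^{\sigma'}\\
(3)&& x^\sigma\circ_i y&\to (x\circ_{\sigma(i)}y)^{\sigma''}\\
(4)&& x\circ_i(y\circ_j z)&\to (x\circ_i y)\circ_{i+j-1}z\\
(5)&& (x\circ_j y)\circ_i z&\to (x\circ_i z)\circ_{j+k-1}y\qquad(i<j,\ z\text{ of colour }k)
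\end{aligned}
$$

Here $\sigma',\sigma''$ are the usual block permutations, and an identity exponent on the right is omitted. Let $R$ be spanned by the differences of the two sides, for all numberings of the variables. Let $qR$ be its projection to weight two. Put
$$\mathcal O=T(E)/(R),\qquad q\mathcal O=T(E)/(qR).$$
The $\mathcal O$-algebras are the non-unital operads.

The next two statements are Theorems 1 and 2 of [DV]; I use the numbering of the 2015 preprint. The constructions in them are recalled in §2. As in [DV], *cofibrant* means having the lifting property against componentwise surjective quasi-isomorphisms.

**Theorem 1.** *The operad $\mathcal O$ is curved Koszul, that is:*

*(a) $R\cap(I\oplus E)=0$ and $(R)\cap(I\oplus E\oplus T(E)^{(2)})=R$;*

*(b) $q\mathcal O$ is Koszul.*

*Moreover:*

*(c) $\Omega\mathcal O^{¡}\to\mathcal O$ is a quasi-isomorphism, and $\Omega\mathcal O^{¡}$ is cofibrant.*

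**Theorem 2.** *For every non-unital dg operad $P$, the natural counit $\widetilde\Omega\widetilde{\mathrm B}P\to P$ is a quasi-isomorphism. If $P$ is non-negatively graded and consists of projective $\mathbb K$-modules, then $\widetilde\Omega\widetilde{\mathrm B}P$ is cofibrant, and so is the dg operad obtained by adjoining a unit to it.*

### Earlier proofs

The only earlier proof of Theorem 1 that I know is that of [DV]. It combines three substantial results:

- Van der Laan's theorem that the operad of nonsymmetric operads is Koszul [vdL];
- the diamond lemma for distributive laws [LV, Theorem 8.6.5], with a case-by-case confluence check;
- the resolution theorem of Hirsh and Millès [HM, Theorem 4.3.1].

The first and third are proved in characteristic zero, and [DV] extends them to rings by reference to the methods of Fresse [F].

Theorem 2 has a separate proof in [DV]. It uses an explicit computation of $\mathcal O^{¡}$ and its decomposition map, a spectral sequence for a six-term differential, and a long Maurer–Cartan calculation. The same explicit formulas identify the resolution with the bar–cobar construction of a tensor product with the Barratt–Eccles operad. This gives another route to Theorem 2; see [LR] for later work on that construction. The later Koszulness theorems for operads of operads in [O, KW, S] concern presentations in which the permutations are absent or are kept strict.

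### What is new

The proof below uses none of the three results above, no confluence check and no formula for $\mathcal O^{¡}$. It works directly over $\mathbb K$ and takes only the standard constructions from the literature. It has two new ingredients. The first is a termination rank for the whole presentation, permutations included (Lemma 3). The second is the deduction of both theorems from one split inclusion (Lemma 5). Section 7 extends both theorems to unital operads.

The filtration in Lemma 5 is Priddy's [P], adapted to operads by Hoffbeck [H]. Termination was used in place of a monomial order by Malbos and Ren [MR], and rewriting was applied to the operads governing props by Stoeckl [S]. The curved bar construction comes from [HM]. The cancellations in §5 and the lifting argument in §6 are classical. All these arguments are given in full.

The colour $0$ is allowed throughout. It makes (3) inhomogeneous in some cases: for $x,y$ of colours $2,0$, the rule reads $x^{(12)}\circ_1y\to x\circ_2y$. The computation in [DV, §1.4] treats (3) as homogeneous. Our proof needs no such assumption.

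## 2. Definitions and two tools

The quadratic operad $q\mathcal O$ is *Koszul* if the homology of its bar construction is concentrated in the trees whose weight equals their number of vertices. These trees span $T^c(sE)$, and the cycles among them form the Koszul dual cooperad $q\mathcal O^{¡}$ [F, §5.2; LV, §7.3].

By Theorem 1(a), there are maps $\varphi_1:qR\to E$ and $\varphi_0:qR\to I$ with $R=\{X-\varphi_1X-\varphi_0X\}$. Then $\mathcal O^{¡}$ is $q\mathcal O^{¡}$ with the coderivation induced by $\varphi_1$ and the curvature induced by $\varphi_0$. Lemma 6 checks that this is well defined over $\mathbb K$.

In general, a *curved cooperad with a twisting morphism to $\mathcal O$* is a coaugmented cooperad $D=I\oplus\bar D$ with a coderivation $b$ and maps $\theta:D\to I$ and $\pi:D\to\mathcal O$. These have degrees $-1,-2,-1$, vanish on $I$, and satisfy
$$b^2=(\mathrm{id}\otimes\theta-\theta\otimes\mathrm{id})\Delta_{(1)},\qquad \theta b=0,\qquad \pi b+\pi\star\pi=-\theta.\tag{$*$}$$
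Here $\Delta_{(1)}$ is the partial decomposition and $\star$ is the convolution product. For us, $D$ is always a subcooperad of a cooperad of trees, and $\pi$ desuspends the one-vertex trees and kills the others.

Such data define two dg objects, naturally in $D$ [HM, §§3.3, 5.2]. These constructions use only the identities $(*)$, and need no hypothesis on $\mathbb K$.

- The cobar construction is $\Omega D=T(s^{-1}\bar D)$. On a generator, its differential has three parts: cut an edge, apply $b$, or apply $\theta$. The morphism $\Omega D\to\mathcal O$ is induced by $\pi$.
- The bar–cobar construction of a dg $\mathcal O$-algebra $P$ is $\mathcal O(D(P))$. Its differential has four parts: apply $d_P$, apply $b$, let a top vertex of a $D$-tree act on its inputs in $P$, or move the root vertex of a $D$-tree into $\mathcal O$. The counit to $P$ kills nontrivial $D$-trees and is the structure map on $\mathcal O(P)$.

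By definition, $\widetilde\Omega\widetilde{\mathrm B}P=\mathcal O(\mathcal O^{¡}(P))$.

We use two elementary facts about a complex $X$, which may be unbounded.

**Filtration.** *Let $X$ have an exhaustive increasing filtration by subcomplexes $F_\lambda$, indexed by a well-ordered set. If every $F_\lambda/F_{<\lambda}$ is exact in a given degree, then so is $X$.*

Otherwise, take a non-bounding cycle of that degree in the least possible $F_\lambda$. Subtracting a boundary moves it into $F_{<\lambda}$, a contradiction. Applied to a mapping cone, this shows that a filtered map is a quasi-isomorphism if its associated graded map is one.

**Cancellation.** *If $X=X'\oplus X''$ as a graded module and the component $X'\to X''$ of the differential is bijective, then $X$ is acyclic.*

By surjectivity, every cycle is homologous to a cycle in $X'$. By injectivity, that cycle is zero.

## 3. Normal forms

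Call an edge of a monomial *bad* if its two vertices form the left side of one of the rules (1)–(5), and *good* otherwise. A monomial is *normal* if all its edges are good. So a normal monomial has no permutation except possibly at the root, and no operation in the right argument of any $\circ_i$. Up to renumbering the variables, it is therefore
$$\big((\cdots(x_1\circ_{i_1}x_2)\cdots)\circ_{i_{r-1}}x_r\big)^\sigma,\qquad i_1\le\dots\le i_{r-1},\tag{N}$$
where $\sigma$ may be the identity.

**Lemma 3.** *In each arity there is a rank function $\rho$ from monomials to a well-ordered set which decreases strictly whenever a rule is applied to a subexpression. The normal monomials form a basis of $\mathcal O$.*

*Proof.* Give each vertex a cost.

- A permutation costs $1$ plus the number of variables outside its argument.
- A composition costs the number of variables in its right argument.

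Let $\rho(m)\in\mathbb N^r$ be the total cost of $m$, followed by the subscripts of its $r-1$ compositions as they are written from left to right. Order $\mathbb N^r$ lexicographically.

A rule affects only the costs of the vertices displayed in it. Rules (1)–(3) lower the total cost, because they remove permutations or enlarge the argument of one. Rule (4) lowers it by the number of variables in $z$. Rule (5) preserves it, and the first subscript that changes drops from $j$ to $i$. Thus $\rho$ decreases. Hence rewriting terminates, and the normal monomials span $\mathcal O$.

For independence, consider planar rooted trees with numbered leaves and with vertices named by variables. A variable of colour $n$ names a vertex with $n$ inputs. These trees form an operad under grafting and renumbering of leaves. Evaluate monomials in this operad, sending each variable to its corolla with leaves numbered from left to right. The linear extension of this evaluation kills $(R)$.

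Traverse the value of (N) depth first, from left to right. The vertices appear in the order $x_1,\dots,x_r$, and exactly $i_t-1$ leaves precede $x_{t+1}$. This follows by induction on $t$: since $i_t\ge i_{t-1}$, the vertex $x_{t+1}$ is grafted at a leaf that comes after $x_t$. Finally, the numbering of the leaves determines $\sigma$. So distinct normal monomials have distinct values, and they are linearly independent in $\mathcal O$. ∎

**Corollary 4.** *Theorem 1(a) holds, and $q\mathcal O\cong\operatorname{gr}\mathcal O$ for the filtration by weight.*

*Proof.* Monomials of weight at most $1$ are normal, so $R\cap(I\oplus E)=0$. A non-normal monomial of weight $2$ is itself the left side of a rule. Hence every element of weight at most $2$ is congruent modulo $R$ to a combination of normal monomials. If the element lies in $(R)$, this combination is zero by Lemma 3.

No rule raises the weight, so the normal monomials form a basis of $\operatorname{gr}\mathcal O$. They also span $q\mathcal O$, where each monomial equals either its normal form or zero. So the natural map $q\mathcal O\to\operatorname{gr}\mathcal O$ is bijective. ∎

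## 4. The bar construction retracts onto the Koszul dual

Write $\mathcal O=I\oplus\bar{\mathcal O}$, where $\bar{\mathcal O}$ is spanned by the normal monomials of positive weight. Put $B=T^c(s\bar{\mathcal O})$.

Let $b$ be the coderivation of $B$ that contracts an edge by $sa\otimes sa'\mapsto s(a\circ a')$, with Koszul signs, and discards the result if the new label is an identity. Let $\theta$ send a two-vertex tree to the $I$-component of its composite, and all other trees to zero.

The weight of a tree in $B$ is the total weight of its labels. Write $b=b_0+b_1+\cdots$, where $b_k$ lowers the weight by $k$. By Corollary 4, $(B,b_0)$ is the bar construction of $q\mathcal O$. Let $B^j$ be spanned by the trees whose weight exceeds their number of vertices by $j$. Then $B^0=T^c(sE)$, and we put
$$C=q\mathcal O^{¡}=\ker(b_0:B^0\to B^1).$$

**Lemma 5.** *The complex $(B,b_0)$ is exact at $B^j$ for $j>0$, so Theorem 1(b) holds. The collection $C$ is projective, and $(B,b_0)$ is the direct sum of $C$ and an equivariantly contractible complex.*

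*Proof.* Substitute the labels of a basis tree into one another, without rewriting. This gives a monomial $m$, together with the set $S$ of edges of $m$ that join different labels. The labels are normal exactly when $S$ contains every bad edge. So $B$ has a basis of pairs
$$(m,S),\qquad \{\text{bad edges of }m\}\subseteq S\subseteq\{\text{edges of }m\},$$
and $j$ is the number of edges outside $S$.

The differential $b_0$ has one term for each $e\in S$. If $e$ is good, the merged label is normal, and the term is $\pm(m,S\setminus\{e\})$. If $e$ is bad, the merged label must be rewritten. The term is then zero or $\pm(m',S')$ with $\rho(m')<\rho(m)$.

Filter each arity by $\rho(m)$. The associated graded complex is a direct sum over monomials $m$, and its differential removes good edges from $S$. If $m$ has a good edge $e$, its summand is acyclic by cancellation: take $X'$ to be spanned by the pairs with $e\in S$, and $X''$ by the others. If $m$ has no good edge, its summand lies in $B^0$. This proves exactness for $j>0$.

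In each weight $w\ge1$, we now have a finite exact sequence
$$0\to C\to B^0\to B^1\to\dots\to B^{w-1}\to0.$$
The symmetric groups permute the pairs $(m,S)$ freely, up to sign. So each $B^j$ is a free collection, and is therefore projective. The sequence thus splits equivariantly, step by step from the right. This gives the remaining claims. ∎

The next lemma is the routine check that the curved structures exist and agree.

**Lemma 6.** *The data $(B,b,\theta,\pi)$ satisfy $(*)$. They restrict to $C$, where they give $\mathcal O^{¡}$ and its canonical twisting morphism.*

*Proof.* On $T^c(s\mathcal O)$, let $\hat b$ contract edges without discarding identities. Associativity gives $\hat b^2=0$. On $B$, write $\hat b=b+b'$, where $b'$ creates an identity label. Then $b^2$ is the part of $-\hat b b'$ with no identity label. Its terms contract a pair of vertices to an identity, and then remove that identity by contracting an adjacent edge.

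If there are two adjacent edges, their terms cancel. If there is only one, the pair lies at the top or at the root, and it contributes $\mathrm{id}\otimes\theta$ or $-\theta\otimes\mathrm{id}$ respectively. This gives the first identity in $(*)$. The second is the $I$-component of $\hat b^2=0$ on three-vertex trees. The third says that the composite of a two-vertex tree is the sum of its components in $\bar{\mathcal O}$ and $I$.

By the splitting in Lemma 5, the $b_0$-cycles in a tensor power of $B^0$ form the same tensor power of $C$. So $C$ is a subcooperad over any ring. By $(*)$, the map $b^2$ lowers the weight by at least $2$, so $b_0b_1+b_1b_0=0$. On $B^0$ we have $b=b_0+b_1$ and $b_1B^0\subseteq B^0$. Hence $b$ preserves $C$ and equals $b_1$ there.

Finally, $X\in qR$ equals $\varphi_1X+\varphi_0X$ in $\mathcal O$. So on $C$, the maps $b_1$ and $\theta$ are the ones induced by $\varphi_1$ and $\varphi_0$. ∎

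## 5. The two resolutions

By Lemma 6, the maps in Theorems 1(c) and 2 factor as
$$\Omega C\to\Omega B\to\mathcal O,\qquad\qquad \mathcal O(C(P))\to\mathcal O(B(P))\to P.$$
We show that all four arrows are quasi-isomorphisms.

**The first arrows.** Let $D$ be $C$ or $B$. Filter $\Omega D$ by the sum of $(\text{weight}-1)$ over the generators in a composite. Filter $\mathcal O(D(P))$ by the total weight of the $D$-trees. Both filtrations are exhaustive and indexed by $\mathbb N$. Every part of the differentials lowers them strictly, except for $b_0$ and $d_P$. So we may assume that the differentials are induced by $b_0$ and $d_P$ alone.

By Lemma 5, $C\to B$ is then an equivariant chain homotopy equivalence. Hence $C(P)\to B(P)$ is a chain homotopy equivalence.

Since $\bar D$ has no operations without inputs, the trees indexing $T(s^{-1}\bar D)$ have no automorphisms fixing their inputs. So each component of $T(s^{-1}\bar D)$ is a direct sum of tensor products of components of $s^{-1}\bar D$. Likewise $\mathcal O(V)$ is a direct sum of tensor products of components of $V$, one for each orbit of normal monomials. Direct sums and tensor products preserve chain homotopy equivalences, so both first arrows are quasi-isomorphisms.

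**The arrow $\Omega B\to\mathcal O$.** A basis of $\Omega B$ consists of the trees labelled by normal monomials of positive weight, with each edge declared cut or uncut. The trees with at most one vertex span a subcomplex that maps isomorphically onto $\mathcal O$.

Filter the quotient by the number of vertices. Both $b$ and $\theta$ lower this number, so the associated graded differential only cuts edges. For each labelled tree, choose one edge. Apply cancellation, with that edge uncut in $X'$ and cut in $X''$. The quotient is therefore acyclic.

**The arrow $\mathcal O(B(P))\to P$.** Put $W=\bar{\mathcal O}(B(P))$. A nontrivial tree is a root vertex with trees attached to its inputs, so $B(P)=P\oplus sW$. Hence
$$\mathcal O(B(P))=B(P)\oplus W=P\oplus sW\oplus W.$$
The summand $P$ is a subcomplex on which the counit is the identity. The only part of the differential from $sW$ to $W$ moves the root vertex into $\mathcal O$. Up to sign this is the desuspension, which is bijective. So the quotient by $P$ is acyclic by cancellation. ∎

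No boundedness or projectivity of $P$ was used. The same argument applies to $q\mathcal O$, with $b=b_0$ and $\theta=0$. It shows that $\Omega(q\mathcal O^{¡})\to q\mathcal O$ is a quasi-isomorphism, which is the other usual formulation of Theorem 1(b).

## 6. Cofibrancy

**Lemma 7.** *Let $A$ be a dg operad, coloured or not and unital or not. Suppose that its underlying graded operad is free on a collection or $\mathbb N$-module $V=\bigoplus_{n\ge0}V_n$, where the part $V_n$ of degree $n$ is projective. Then $A$ is cofibrant.*

*Proof.* Let $f:X\to Y$ be a surjective quasi-isomorphism, and let $g:A\to Y$ be a morphism. The map
$$(f,d):X_n\to\{(y,z)\in Y_n\oplus X_{n-1}: dz=0,\ fz=dy\}$$
is onto. Indeed, lift $y$ to some $x$. Then $z-dx$ is a cycle in the acyclic complex $\ker f$, so it equals $dx'$ with $fx'=0$. The element $x+x'$ is a preimage of $(y,z)$.

Suppose that a dg lift $h$ of $g$ has been defined on the suboperad generated by $V_{<n}$. For degree reasons, this suboperad contains $dV_n$. By projectivity, the map $v\mapsto(gv,h\,dv)$ on $V_n$ lifts through $(f,d)$. This extends $h$ to $V_n$, and induction on $n$ finishes the proof. ∎

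The operad $\Omega C$ is free on $s^{-1}\bar C$. This collection is projective by Lemma 5, and its part of weight $w\ge1$ lies in degree $w-1\ge0$. This completes the proof of Theorem 1.

The non-unital operad $\mathcal O(C(P))$ is free on the $\mathbb N$-module $C(P)$. Adjoining a unit gives the free unital operad on $C(P)$. By Lemma 5, $C(P)$ is a graded direct summand of $B(P)$. Since $B$ is a free collection, $B(P)$ is a direct sum of non-negative shifts of modules $P(n_1)\otimes\dots\otimes P(n_r)$. Under the hypotheses of Theorem 2, $C(P)$ is therefore non-negatively graded and degreewise projective. This completes the proof of Theorem 2. ∎

## 7. Unital operads

This section is not needed for Theorems 1 and 2. The introduction of [DV] says that the operad $u\mathcal O$ of unital operads is "very likely to be curved Koszul too". Roca i Lucio [R] treats a groupoid-coloured variant, in which the permutations are not generators.

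To present $u\mathcal O$, add a constant $u$ of colour $1$ and weight $1$, with the rules
$$u\circ_1x\to x,\qquad x\circ_iu\to x.$$

**Theorem 8.** *Theorem 1 holds for $u\mathcal O$. Theorem 2 holds for every unital dg operad $P$, with resolution $u\mathcal O(u\mathcal O^{¡}(P))$ and with no unit adjoined.*

*Proof.* Only two steps change.

In Lemma 3, count the occurrences of $u$ as variables when computing costs, and put their number in front of the rank. The new rules lower this number, and the old rules preserve it. Since $\Sigma_1$ is trivial, the only new normal monomial is $u$ itself. Its value is the planar tree with no vertex, which is the unit for grafting.

In §5, the trees indexing $T(s^{-1}\bar D)$ may now have automorphisms, so we compare $C$ and $B$ as follows. By the splitting in Lemma 5, $(\bar B,b_0)=\bar C\oplus\operatorname{cone}(\mathrm{id}_Q)$, where $\bar C$ and $Q$ are projective collections with zero differential. So $\bar C\to\bar B$ is a retract of an inclusion $L\to L\oplus\operatorname{cone}(\mathrm{id}_{L'})$, with $L$ and $L'$ free collections. The free operads on these last two complexes, desuspended, are direct sums over planar trees with numbered inputs. Each summand is a tensor product of the complexes spanned by orbit representatives. So the inclusion induces a quasi-isomorphism of free operads, and hence so does its retract. ∎
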